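\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\SGV}{S_{\mathrm{GV}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\htimes}{\mathbin{\hat\times}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\sHom}{R\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
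\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{\medskipamount}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[Contraction algebras of singular flops]{Semisimple deformations of contraction algebras of singular flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Acon$ be the contraction algebra of a flopping contraction $Y\to X$ of a Gorenstein terminal $3$-fold, with any number of exceptional curves. We prove that $\Acon$ deforms to exactly one semisimple algebra, the one prescribed by the Gopakumar--Vafa invariants, and that every one-parameter deformation with semisimple generic fibre is induced by a deformation of $Y$. For smooth $Y$ the uniqueness is due to Karmazyn and Pan (one curve) and to Bi (several curves), who deduce it from the unobstructedness of $\Acon$. We show that in general $\Acon$ is unobstructed if and only if the singular subscheme of $Y$ embeds in $X$. To prove uniqueness in the obstructed case, we attach to each singular point of $Y$ a matrix factorisation with coefficients in $\Acon$, and carry it along an arbitrary deformation of $\Acon$ by means of Kontsevich's formality theorem.
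\end{abstract}

\maketitle

\section{Introduction}

Donovan and Wemyss introduced contraction algebras for flops of Gorenstein terminal $3$-folds \cite{DW,DW2}. Allowing singular points is natural, since the minimal model programme produces them even from a smooth variety. The semisimple deformations of these algebras have recently been determined when the $3$-fold is smooth. Here we determine them without that hypothesis.

\paragraph{Contraction algebras and GV invariants.} In this paper a \emph{flop} is a projective birational morphism $f\colon Y\to X=\Spec R$, where $R$ is a complete local isolated compound Du Val singularity over $k=\mathbb C$, the $3$-fold $Y$ has Gorenstein terminal singularities, and the exceptional locus is a curve, with components $C_1,\dots,C_t$. Its contraction algebra $\Acon$ has finite dimension $d$. A generic deformation of $Y$ replaces the exceptional locus by disjoint $(-1,-1)$-curves, and the Gopakumar--Vafa (GV) invariant $n_\beta$ counts those of class $\beta=\sum\beta_i[C_i]$ (\S\ref{ss:GV}). Put $|\beta|=\sum\beta_i$ and
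\[
\SGV=\prod_\beta M_{|\beta|}(k)^{\,n_\beta}.
\]
Wemyss's question \cite[Question~1.2]{JS} is whether $\SGV$ is the one and only semisimple algebra to which $\Acon$ deforms.

\paragraph{Results.} Our main result gives a positive answer for every flop. Let $\Ass_d$ be the scheme of unital associative multiplications on $k^d$, and $G$ the group of changes of basis.

\begin{thmA}[Semisimple deformations]
Let $f\colon Y\to X$ be any flop.
\begin{enumerate}
\item $\Acon$ deforms to $\SGV$, and to no other semisimple algebra.
\item Every deformation of $\Acon$ over $k[[s]]$ with semisimple generic fibre is the relative contraction algebra of a deformation of $Y$ over $k[[s]]$.
\item The closure of $G\cdot[\SGV]$ is smooth at $[\Acon]$. At all its points near $[\Acon]$ the centre has dimension $\sum_\beta n_\beta$.
\end{enumerate}
\end{thmA}

The second result says exactly when $\Ass_d$ itself is smooth at $[\Acon]$. At a singular point $y$ of $Y$ we have $\hat\cO_{Y,y}\cong k[[x_1,\dots,x_4]]/(g)$. Let $T_y=k[[x]]/(g,\partial_1g,\dots,\partial_4g)$ be the Tjurina algebra, so that $\Sing Y=\Spec\prod_yT_y$ is the singular subscheme.

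\begin{thmB}[Obstructions]
For every flop,
\[
\dim T_{[\Acon]}\Ass_d-\dim\big(G\cdot[\SGV]\big)=\dim\coker\Big(R\to\prod_yT_y\Big).
\]
Hence $[\Acon]$ is a smooth point of $\Ass_d$ if and only if $\Sing Y\to X$ is a closed immersion.
\end{thmB}

Thus $\Acon$ is unobstructed if the only singularity of $Y$ is one node, and it is obstructed whenever $Y$ has at least two singular points.

\paragraph{Previous work.} The earlier results concern smooth $Y$. For one curve, Hua and Toda found the deformation to $\SGV$ \cite{HT}. Jelisiejew and Smoktunowicz proved uniqueness in types A and D, and conjectured unobstructedness \cite{JS}. Karmazyn and Pan proved both statements for every irreducible curve \cite[Thm~C]{KP}, and Bi proved them independently for any number of curves \cite{Bi}. These two proofs compute the centre through deformed preprojective algebras, and combine this with the $4$-periodicity of $\Acon$ to show that $[\Acon]$ is a smooth point of $\Ass_d$. Uniqueness follows because a smooth point lies on only one component.

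For smooth $Y$, Theorems~A and~B recover this uniqueness and smoothness. For singular $Y$, Theorem~B shows that uniqueness cannot in general be reached by that route. Several components of $\Ass_d$ can pass through $[\Acon]$ (Section~\ref{sec:example}), and the task is to show that only one of them contains a semisimple algebra.

\paragraph{The approach.} We compare a deformation $\Lambda$ of $\Acon$, order by order, with those induced by deformations of $Y$. The first discrepancy is a class $\xi\in\HH^2(\Acon)$. Proposition~\ref{prop:exact} shows that $\xi$ comes from $Y$ as soon as a local obstruction vanishes at each singular point. This obstruction is the failure of a certain matrix factorisation of $g$, with coefficients in $\Acon$, to lift to $\Lambda$. It can be nonzero, and we have to show that it vanishes when $\Lambda[1/s]$ is semisimple.

For this we add one variable to $g$ and allow the ambient power series ring to become noncommutative. The factorisation then lifts to \emph{every} $\Lambda$, and the local obstruction reappears as the leading term of a bivector, which is a cycle in a Koszul complex. If $\Lambda[1/s]$ is semisimple, an averaging argument makes this complex exact after inverting $s$. A depth count then forces the bivector to be a boundary. This is Theorem~\ref{thm:lift}, the main new step.

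Some ingredients have precedents. The triangle \eqref{eq:triangle} is a bimodule form of the relation between the flop--flop functor and $2$-periodicity over a hypersurface; compare \cite{DW,BB,Boo}. Formality has been applied to noncommutative deformations of hypersurfaces in \cite{HL}. For the role of $H^1(\Omega^1)$ in deforming small resolutions, which enters Lemma~\ref{lem:HH0}, see \cite{FL}.

\paragraph{Scope.} We do not describe the other components of $\Ass_d$ through $[\Acon]$, and we do not treat non-Gorenstein flops.

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} contains background and the existence of the deformation to $\SGV$. Section~\ref{sec:MF} proves the lifting theorem and makes no reference to flops. Section~\ref{sec:HH} computes $\HH^2(\Acon)$ and constructs the factorisations. Theorems~A and~B are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:example} gives examples.

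\paragraph{Conventions.} Differentials, enveloping algebras and Hochschild (co)homology over complete local rings are the completed ones. We write $A=\Acon$, and $U$ for the punctured spectrum of $R$, which is also an open subset of $Y$. Conventions for $A$ differ by passing to the opposite algebra, which affects neither theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebra structures}\label{ss:Ass}

We follow \cite[\S2]{JS} and \cite[\S2.1]{KP}. The unit vector of $k^d$ is fixed, and $G\subset GL_d$ is its stabiliser. The tangent space of $\Ass_d$ at $[A]$ consists of the normalised Hochschild $2$-cocycles, and that of the orbit consists of the coboundaries. The algebra $A$ \emph{deforms to} $S$ if $[A]\in\overline{G\cdot[S]}$. Equivalently, some arc $\Spec k[[s]]\to\Ass_d$ centred at $[A]$ has its generic point in $G\cdot[S]$. The orbit of a semisimple algebra is open, so its closure is an irreducible component.

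\subsection{Flops and their deformations}\label{ss:flops}

We have $Rf_*\cO_Y=\cO_X$ and $\omega_Y\cong\cO_Y$, and $H^2$ vanishes on coherent sheaves on $Y$. Both $X$ and $Y$ have isolated hypersurface singularities. Hence on both of them $\Omega^1$ is reflexive and $\Omega^2$ is torsion-free, since $\Omega^p$ locally has a free resolution of length $p$ for $p\le2$.

From now on $B$ is a power series ring over $k$, possibly $k$ itself. A \emph{deformation} of $Y$ over $B$ is a projective morphism $Y_B\to X_B=\Spec R_B$ of flat $B$-schemes with closed fibre $f$, where $R_B$ is complete local noetherian. The local-to-global spectral sequence gives $\Ext^2(\Omega^1_Y,\cO_Y)=0$ and an exact sequence
\begin{equation}\label{eq:T1}
0\to H^1(Y,T_Y)\to T^1_Y\to\prod_yT_y\to0,\qquad T^1_Y=\Ext^1(\Omega^1_Y,\cO_Y).
\end{equation}
So deformations are unobstructed, and ample line bundles lift. By Grothendieck's existence theorem there is a deformation over a power series ring whose Kodaira--Spencer map is an isomorphism onto $T^1_Y$. We call it the \emph{versal} deformation.

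Let $\cV=\cO_Y\oplus\mathcal M$ be Van den Bergh's basic tilting bundle \cite[\S3]{VdB}. It is globally generated, $H^1(\cV^\vee)=0$, and $\det\cV$ is ample of degree one on each $C_i$. Put $L=H^0(\cV)$ and
\[
N=\End_Y(\cV)^{\op}=\End_R(L)^{\op},\qquad I=NeN,\qquad A=N/I,
\]
where $e$ is the idempotent of $\cO_Y$. Thus $eNe=R$, $eN=L$ and $Ne=L^*=\Hom_R(L,R)$. The $R$-module $N$ is maximal Cohen--Macaulay \cite[\S3.2]{VdB}. By the depth lemma, the finite-length module $\Ext^1_R(L,L)$ therefore vanishes. The algebra $A$ is the stable endomorphism algebra of $L$. It is symmetric, because the stable category of maximal Cohen--Macaulay $R$-modules is $2$-Calabi--Yau and $2$-periodic.

The bundle $\cV$ lifts uniquely to a tilting bundle on any deformation $Y_B$. We mark the resulting objects by a subscript $B$, and call $A_B$ the \emph{relative contraction algebra}. Write $R_B$ as a hypersurface in $Q=B[[z_1,\dots,z_4]]$. Let $K_B$ be the Koszul complex of the four elements $z_i\otimes1-1\otimes z_i$ on the projective bimodule $N_Be\hot_BeN_B$.

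\begin{lem}\label{lem:triangle}
The algebra $A_B$ is finite and free over $B$, and commutes with base change. Moreover $I_B\cong N_Be\otimes_{R_B}eN_B$, and there is an exact triangle of $N_B$-bimodules
\begin{equation}\label{eq:triangle}
N_B[1]\to K_B\to I_B\to N_B[2].
\end{equation}
\end{lem}

\begin{proof}
The module $L_B$ is flat over $B$ with closed fibre $L$. Since $\Ext^1_R(L,L)=0$, the algebra $\End_{R_B}(L_B)^{\op}$ is flat with closed fibre $N$, and so equals $N_B$. The stable self-extensions of $L_B$ are computed by the endomorphisms of its matrix factorisation, which form a $2$-periodic complex of finite free $Q$-modules. The odd cohomology vanishes on the closed fibre. Hence it vanishes over $B$, and the even cohomology $A_B$ is flat and commutes with base change. It is finite over $B$ by completeness.

Now $K_B=L_B^*\Lot_QL_B$, and $L_B^*$ has projective dimension one over $Q$. So the only cohomology modules are $H^0=L_B^*\otimes_{R_B}L_B$ and
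\[
H^{-1}=\Hom_Q\big(\Ext^1_Q(L_B^*,Q),L_B\big)\cong\Hom_{R_B}(L_B,L_B).
\]
This isomorphism is natural in both copies of $L_B$, so $H^{-1}\cong N_B$ as a bimodule. The map $H^0\to N_B$ has image $I_B$. Its kernel is the stable $\Ext^{-1}(L_B,L_B)$, which is zero.
\end{proof}

\subsection{GV invariants}\label{ss:GV}

A general hyperplane section $w=0$ of $X$ is a Kleinian singularity, and its preimage in $Y$ is a partial crepant resolution \cite[(1.14)]{Rei}. Hence $f$ is the completed pullback of Katz and Morrison's simultaneous partial resolution \cite{KM} along an arc $\nu\colon\Spec k[[w]]\to H$, where the base $H$ is an affine space. The points of $H$ over which a curve is contracted form a hypersurface $D=\bigcup_\beta D_\beta$. Over a general point of $D_\beta$ there is one such curve, of class $\beta$. Near that curve the family is a small resolution of $x^2+y^2+z^2=a^2$, with $a$ a local equation of $D_\beta$ \cite[\S2]{BKL}, \cite[\S2]{NW}. These are facts about the family over $H$, so they do not need $Y$ to be smooth.

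As $f$ contracts no divisor, $\nu$ does not lie in $D$. As in the smooth case, $n_\beta$ is the intersection number of $\nu$ with $D_\beta$. The next proof shows that it counts the curves described in the introduction.

\begin{prop}[{extending \cite[Thm~4.2]{HT}}]\label{prop:exist}
$A$ deforms to $\SGV$.
\end{prop}

\begin{proof}
Let $B=k[[b]]$ be the completed local ring of $H$ at the origin, and deform $Y$ by translating the arc to $\nu(w)+b$. The morphism $\Spec B[[w]]\to H$ is regular. So the preimage of $D_\beta$ is reduced, and the preimage of a closed subset of codimension two does not dominate $\Spec B$. By Weierstrass preparation the preimage of $D_\beta$ is finite of degree $n_\beta$ over $B$. Over the geometric generic point of $\Spec B$, the arc therefore meets $D_\beta$ transversally in $n_\beta$ general points, each of which gives one $(-1,-1)$-curve of class $\beta$.

Near such a curve $\cV_B$ is a sum of copies of $\cO$ and $\cO(1)$, since it is globally generated and $H^1$ of its dual vanishes. The degree of its determinant shows that there are $|\beta|$ copies of $\cO(1)$. As the Atiyah flop has a one-dimensional contraction algebra, the curve contributes a factor $M_{|\beta|}$ to the geometric generic fibre of $A_B$. There are no other factors, because $L_B$ is locally free wherever the contraction is an isomorphism. Finally $A_B$ is free over $B$ by Lemma~\ref{lem:triangle}.
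\end{proof}

\section{Lifting matrix factorisations}\label{sec:MF}

In this section $A$ is an arbitrary finite-dimensional algebra. We give conditions under which a matrix factorisation with coefficients in $A$ lifts along every deformation of $A$ with semisimple generic fibre.

\subsection{Factorisations and polyvector fields}\label{ss:MF}

Put $P=B[[x_1,\dots,x_4,\lambda]][\chi^{\pm1}]$, graded by $\deg\chi=2$. Let $\Lambda$ be a finite free $B$-algebra, and fix $r\ge1$. For a $\Lambda$-bimodule $M$, finite and free over $B$, define the graded module
\[
E(M)=P\otimes_BM\otimes_k\End_k(k^r\oplus k^r[-1]).
\]
A \emph{matrix factorisation over $\Lambda$} of $F\in B[[x,\lambda]]$ is an element $\Phi\in E(\Lambda)$ of degree one with $\Phi^2=\chi F$. This amounts to a pair of $r\times r$ matrices over $\Lambda[[x,\lambda]]$ whose products, in both orders, are $F$. It makes $E(M)$ a complex, with
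\begin{equation}\label{eq:d0}
d\Psi=\Psi\Phi-(-1)^{|\Psi|}\Phi\Psi .
\end{equation}
We call the elements of $P\subset E(\Lambda)$ \emph{scalars}.

Let $\Theta$ be the exterior algebra over $P$ on $\partial_1,\dots,\partial_4,\partial_\lambda$ in degree $1$ and $\partial_\chi$ in degree $-1$, with the Schouten bracket. We write $\Theta^i$ for its part of degree $i$, and $\alpha^{(p)}$ for the $p$-vector component of $\alpha$. Each graded piece of $\Theta$ or $E(M)$ is finite and free over $B[[x,\lambda]]$. Up to signs and powers of $\chi$, the complex $(\Theta,[-\chi F,-])$ is the Koszul complex of the six elements
\begin{equation}\label{eq:six}
\partial_1F,\ \dots,\ \partial_4F,\ \partial_\lambda F,\ F,
\end{equation}
with $p$-vectors in Koszul degree $p$. Differentiating $\Phi^2=\chi F$ shows that there is a $P$-linear chain map
\begin{equation}\label{eq:rho0}
\rho\colon\Theta\to E(\Lambda),\qquad
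\partial_{i_1}\wedge\dots\wedge\partial_{i_p}\mapsto\pm\frac1{p!}\sum_{\sigma}\operatorname{sgn}(\sigma)\,(\partial_{i_{\sigma1}}\Phi)\cdots(\partial_{i_{\sigma p}}\Phi),
\end{equation}
with $\rho(1)=1$. The signs are those fixed in \S\ref{ss:formality}.

For $B=k$, we call a matrix factorisation $\Phi$ of $F$ over $A$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $F(x,0)$ has an isolated critical point at the origin;
\item[(b)] $\Phi$ becomes a contractible matrix factorisation over $k[[x,\lambda]]$ when the action of $A$ is forgotten;
\item[(c)] $\rho$ is a quasi-isomorphism.
\end{enumerate}

\subsection{Formality}\label{ss:formality}

We use the following theorem, with the usual Koszul sign conventions.

\begin{thm}[{Kontsevich \cite[\S6]{Kon}}]\label{thm:formality}
There is an $L_\infty$-morphism $(\cU_n)_{n\ge1}$ from polyvector fields on affine space, with the Schouten bracket, to polydifferential operators, with the Hochschild differential and the Gerstenhaber bracket, in which $\cU_1$ is the antisymmetrisation map. If $\alpha_i$ is a $p_i$-vector, then $\cU_n(\alpha_1,\dots,\alpha_n)$ has $\sum p_i-2n+2$ arguments. It is a linear combination, with constant coefficients, of the operators in which the $p_i$ legs of each $\alpha_i$ differentiate distinct members of the list formed by the other $\alpha_j$ and the arguments.
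\end{thm}

These universal formulas apply to $P$ with its six commuting derivations, and they respect the grading by $\chi$. If $h$ is a function and $\alpha$ is a $p$-vector, then
\begin{equation}\label{eq:vanish}
\cU_{n+1}(h,\dots,h,\alpha)=0\qquad(n\ge1),
\end{equation}
since this operator has $p-2n$ arguments, leaving only $p-n$ targets for the $p$ legs of $\alpha$.

Let $\pi\in\Theta^2$ be congruent to a function modulo $\fm_B$, and let $\mu$ be the multiplication of $P$. Put
\[
m_\pi=\mu+\sum_{n\ge1}\frac1{n!}\cU_n(\pi,\dots,\pi),\qquad
\cU_\pi(\alpha)=\sum_{n\ge0}\frac1{n!}\cU_{n+1}(\pi,\dots,\pi,\alpha).
\]
These sums are finite modulo each power of $\fm_B$. Indeed, the number of entries that are not functions is then bounded, and each function lowers the number of arguments by two. With $\circ$ the Gerstenhaber composition, the $L_\infty$-identities give
\begin{equation}\label{eq:Linf}
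m_\pi\circ m_\pi=\cU_\pi\big(\tfrac12[\pi,\pi]\big),\qquad\text{and}\qquad
[m_\pi,\cU_\pi(\alpha)]=\cU_\pi([\pi,\alpha])\ \text{ if }[\pi,\pi]=0 .
\end{equation}

An operator on $P$ with $q$ arguments extends to $E(\Lambda)$: apply it to the factors in $P$, and multiply the remaining factors in order. For a sum $c=\sum_qc_q$ of such operators and any $\Phi\in E(\Lambda)^1$, write $c(\Phi)=\sum_qc_q(\Phi,\dots,\Phi)$. Define
\[
\rho_{\pi,\Phi}(\alpha)=\cU_\pi(\alpha)(\Phi),\qquad
d_{\pi,\Phi}\Psi=\sum_{q}\sum_{i=1}^q(-1)^{(i-1)(|\Psi|-1)}(m_\pi)_q(\Phi,\dots,\Psi,\dots,\Phi),
\]
with $\Psi\in E(M)$ in position $i$. Since $\Lambda$ is associative and $c_q(\Phi,\dots,\Phi)$ has the parity of $q$, we have $(m_\pi\circ c)(\Phi)=d_{\pi,\Phi}(c(\Phi))$. In particular
\begin{equation}\label{eq:bianchi}
d_{\pi,\Phi}\big(m_\pi(\Phi)\big)=\rho_{\pi,\Phi}\big(\tfrac12[\pi,\pi]\big).
\end{equation}

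Call $(\pi,\Phi)$ a \emph{solution} if $[\pi,\pi]=0$ and $m_\pi(\Phi)=0$. Then $m_\pi$ is a curved $A_\infty$-structure and $\Phi$ is a Maurer--Cartan element. So $d_{\pi,\Phi}$ is a differential on $E(M)$, natural in the bimodule $M$. Also $(c\circ m_\pi)(\Phi)=0$ for every $c$, so \eqref{eq:Linf} shows that
\[
\rho_{\pi,\Phi}\colon(\Theta,[\pi,-])\to(E(\Lambda),d_{\pi,\Phi})
\]
is a chain map. By \eqref{eq:vanish}, the solutions with $\pi=-\chi F$ are the matrix factorisations of $F$, and for these we recover \eqref{eq:d0} and \eqref{eq:rho0}.

\subsection{The lifting theorem}

For a Hochschild $2$-cocycle $\xi$ of $A$, let $\xi(\Phi,\Phi)$ be the matrix square of $\Phi$ formed with $\xi$ in place of the multiplication of $A$. It is a cocycle of degree two in $E(A)$.

\begin{thm}\label{thm:lift}
Let $\Lambda$ and $\Lambda'$ be two deformations of $A$ over $k[[s]]$, given by multiplications on $A[[s]]$ with the same unit, whose difference is $s^l\xi$ modulo $s^{l+1}$ for some $l\ge1$. Let $\Phi'$ be a matrix factorisation of $F'$ over $\Lambda'$ whose reduction $(F_0,\Phi_0)$ modulo $s$ is admissible. If $\Lambda[1/s]$ is semisimple, then $\xi(\Phi_0,\Phi_0)$ is cohomologous to a scalar in $E(A)$.
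\end{thm}

\begin{proof}
We work over $B=k[[s]]$ with the multiplication of $\Lambda$. Put $\pi_0=-\chi F_0$, and write $d$ and $\rho$ for the maps belonging to $\Phi_0$.

\emph{Step 1 (a solution over $\Lambda$).} Suppose that $(\pi,\Phi)$ reduces to $(\pi_0,\Phi_0)$, and that for some $j\ge1$
\[
\tfrac12[\pi,\pi]\equiv s^j\omega,\qquad m_\pi(\Phi)\equiv s^j\gamma\pmod{s^{j+1}},
\]
with $\omega$ and $\gamma$ independent of $s$. The Jacobi identity gives $[\pi_0,\omega]=0$, and \eqref{eq:bianchi} gives $d\gamma=\rho(\omega)$. The cone of $\rho$ is acyclic by (c), so there are $\alpha\in\Theta^2$ and $\psi\in E(A)^1$, independent of $s$, with
\[
\omega+[\pi_0,\alpha]=0,\qquad\gamma+\rho(\alpha)+d\psi=0 .
\]
Then $(\pi+s^j\alpha,\Phi+s^j\psi)$ satisfies both equations modulo $s^{j+1}$.

Begin with the pair $(-\chi F',\Phi')$, for which $j=l$, $\omega=0$ and $\gamma=\xi(\Phi_0,\Phi_0)$, and iterate. The limit is a solution $(\pi,\Phi)$ over $\Lambda$. If $\alpha$ denotes the first correction, then
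\begin{equation}\label{eq:first}
\pi\equiv-\chi F'+s^l\alpha\pmod{s^{l+1}},\qquad[\pi_0,\alpha]=0,\qquad\xi(\Phi_0,\Phi_0)+\rho(\alpha)\in\im d .
\end{equation}
The chain map $\rho_{\pi,\Phi}$ is a quasi-isomorphism modulo $s$. Its source and target have $s$-adically complete and $s$-torsion-free terms, so it is a quasi-isomorphism.

\emph{Step 2 (averaging).} Consider the free bimodule $\Lambda\otimes_B\Lambda$. Modulo $s$, the complex $E(\Lambda\otimes_B\Lambda)$ is $E(A\otimes A)$. This is the tensor product over $P$ of the module of columns with entries in $A$, on which $\Phi_0$ acts from the left, and the module of rows, on which it acts from the right. The first factor is contractible by (b). Hence $E(A\otimes A)$ is acyclic, and by completeness so is $E(\Lambda\otimes_B\Lambda)$.

The algebra $\Lambda[1/s]$ is separable. Clearing the denominators of a separability idempotent gives bimodule maps $\Lambda\to\Lambda\otimes_B\Lambda\to\Lambda$ whose composite is $s^a$, for some $a\ge1$. So $s^a$ kills the cohomology of $E(\Lambda)$, and by Step~1 also that of $(\Theta,[\pi,-])$. In particular $s^a=[\pi,\eta]$ for some $\eta\in\Theta$.

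For degree reasons $\pi^{(p)}=0$ for odd $p$. Write $\pi^{(0)}=-\chi F$. The function component of the last equation is $s^a=[\pi^{(0)},\eta^{(1)}]$. Thus $s^a$ lies in the ideal generated by the six elements \eqref{eq:six}.

\emph{Step 3 (depth).} By (a), the elements $s,\lambda,\partial_1F,\dots,\partial_4F$ form a system of parameters of $k[[s,x,\lambda]]$. Hence $s^a,\partial_1F,\dots,\partial_4F$ is a regular sequence of length five in the ideal generated by \eqref{eq:six}. By depth sensitivity, the Koszul homology of these six elements vanishes in degrees $p\ge2$.

The vector field component of $[\pi,\pi]=0$ is $[\pi^{(0)},\pi^{(2)}]=0$. So $s^{-l}\pi^{(2)}$ is a Koszul cycle of degree two, and therefore a boundary. Reducing modulo $s$, we find that $\alpha^{(2)}$ is a boundary for $[\pi_0,-]$. The cycles $\alpha^{(4)}$ and $\alpha^{(6)}$ are boundaries too, since the regular sequence $\partial_1F_0,\dots,\partial_4F_0$ makes the Koszul homology for $F_0$ vanish in degrees $p\ge3$. By \eqref{eq:first}, $\xi(\Phi_0,\Phi_0)$ is cohomologous to the scalar $-\alpha^{(0)}$.
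\end{proof}

\section{Hochschild cohomology of the contraction algebra}\label{sec:HH}

We return to a flop and its contraction algebra $A$. By Lemma~\ref{lem:triangle}, deforming $Y$ deforms $A$, which gives a linear map
\[
\kappa\colon T^1_Y\to\HH^2(A).
\]
We determine its image and its cokernel, and then relate the image to admissible factorisations.

\subsection{Localising on the flop}\label{ss:local}

In this subsection we work with a deformation over $B$. Products and Hochschild (co)homology are taken over $B$, and we omit the subscript. Let $Y\htimes X$ and $Y\htimes Y$ be the pullbacks of the ordinary products to $\Spec(R\hot R)$. Tilting in the first factor, $M\mapsto\cV\Lot_NM$, identifies the bounded derived category of finite $N^e$-modules with that of coherent $\cO_Y\hot N^{\op}$-modules on $Y\htimes X$. Tilting in the second factor identifies the latter with $D^b(Y\htimes Y)$. The composite sends $N$ to $\cO_\Delta$, and $Ne\hot eN$ to the structure sheaf. Put
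\[
\cH(M)=\sHom_{\cO_Y\hot N^{\op}}(\cV,\cV\Lot_NM).
\]
Its cohomology sheaves $\cH^p(M)$ are coherent on $Y$, and its hypercohomology is $\HH^*(N,M)$. Writing $\cE=\cV\Lot_NA$, we have
\begin{equation}\label{eq:three}
\begin{gathered}
\cH(N)\cong\sHom_{Y\htimes Y}(\cO_\Delta,\cO_\Delta),\qquad
\cH(Ne\hot eN)\cong\cO_Y[-3],\\
\cH(A)\cong\sHom_{\cO_Y\otimes A^{\op}}(\cE,\cE).
\end{gathered}
\end{equation}
The second isomorphism is duality for the Gorenstein $3$-fold $Y$, with $\omega_Y\cong\cO_Y$. The third is adjunction along $N\to A$. The elements $z_i\otimes1-1\otimes z_i$ act as zero on the cohomology of the second complex, so
\begin{equation}\label{eq:K}
\cH^p(K)=0\quad(p>3),\qquad\HH^p(N,K)\cong\textstyle\bigwedge^{3-p}R^4 .
\end{equation}

Let $y$ be a singular point of the closed fibre, with $\hat\cO_{Y,y}=B[[x_1,\dots,x_4]]/(g)$. The standard resolution of the diagonal of a hypersurface (see the appendix of \cite{FK}) shows that the completed stalk of $\cH(N)$ at $y$ is
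\begin{equation}\label{eq:model}
\hat\cO_{Y,y}[\chi]\otimes\textstyle\bigwedge(\partial_1,\dots,\partial_4),\qquad\partial_i\mapsto\chi\,\partial_ig .
\end{equation}
Here $\chi$ has degree two, and is the Eisenbud operator of $g$ \cite{Eis}. It acts on the completed stalks of $\cH^*(M)$, naturally in $M$.

If $B=k$, the Koszul homology of the $\partial_ig$ on $\hat\cO_{Y,y}$ has finite length and lies in degrees $0$ and $1$. Hence $\cH^1(N)=T_Y$, and the torsion subsheaf of $\cH^2(N)$ is $\bigoplus_yT_y$. For $p\ge4$ the sheaf $\cH^p(N)$ is supported at the singular points, and $\chi$ is injective on its stalks. In particular $\HH^4(N)$ has finite length and
\begin{equation}\label{eq:HH5}
\HH^5(N)=\textstyle\bigoplus_y\cH^5(N)_y .
\end{equation}

For any $B$, the same resolution shows that the Hochschild homology sheaves of $Y$ in degrees $p\le3$ are the $\Omega^p_{Y/B}$. Since $N$ and $Y$ have the same Hochschild homology, there are exact sequences
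\begin{equation}\label{eq:homology}
0\to H^1(Y,\Omega_{Y/B}^{j+1})\to\HH_j(N)\to H^0(Y,\Omega_{Y/B}^j)\to0\qquad(0\le j\le2).
\end{equation}

\subsection{The geometric classes}

In this subsection and the next, $B=k$. We have $\Tor_1^N(A,A)=I/I^2=0$. Also $\Tor_2^N(A,A)=\ker(I\otimes_NI\to I)=0$, because $I=Ne\otimes_ReN$. Since $\RHom_{N^e}(N,A)=\RHom_{A^e}(A\Lot_NA,A)$, restriction gives an isomorphism $\HH^2(A)\cong\HH^2(N,A)$. The sequence $I\to N\to A$ and the triangle \eqref{eq:triangle} now define
\[
\delta\colon\HH^2(A)=\HH^2(N,A)\to\HH^3(N,I)\to\HH^5(N).
\]

\begin{prop}\label{prop:exact}
$\ker\delta=\im\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1 ($\ker\delta$ is the image of $\HH^2(N)$).} Any map from the finite-length module $\HH^4(N)$ to $R$ is zero. So \eqref{eq:triangle} and \eqref{eq:K} give an exact sequence
\[
0\to R\to\HH^3(N,I)\to\HH^5(N)\to0 .
\]
It splits, because $R$ has depth three. Hence the torsion submodule satisfies
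\begin{equation}\label{eq:tors}
\HH^3(N,I)_{\mathrm{tors}}\xrightarrow{\ \sim\ }\HH^5(N).
\end{equation}
As $\HH^2(N,A)$ is torsion, $\ker\delta$ is the kernel of $\HH^2(N,A)\to\HH^3(N,I)$, which is the image of $\HH^2(N)$.

\emph{Step 2 (only torsion classes contribute).} We claim that
\[
R^4=\HH^2(N,K)\to\HH^2(N)/\mathrm{tors}
\]
is onto. Over $U$ we have $I=N$, and $\HH^p(N)$ restricts to $\bigwedge^pT_U$. So \eqref{eq:triangle} gives an exact sequence $\cO_U\to\cO_U^4\to\bigwedge^2T_U\to0$, whose first map is injective by comparison of ranks. The kernel of the displayed map is thus reflexive and restricts to $\cO_U$, so it is isomorphic to $R$. The image therefore has depth at least two. It has finite colength in the torsion-free target, so it is the whole target.

The map $K\to N$ factors through $I$, so $\HH^2(N,K)$ maps to zero in $\HH^2(N,A)$. Hence $\ker\delta$ is the image of $\HH^2(N)_{\mathrm{tors}}$.

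\emph{Step 3 (torsion classes are geometric).} A first-order deformation $Y_\epsilon$ of $Y$ gives a deformation $N_\epsilon$ of $N$, with quotient $A_\epsilon$. So $\kappa$ factors through a linear map $T^1_Y\to\HH^2(N)$. Its image is torsion, since $Y_\epsilon$ is trivial over any affine open subset of $U$.

This map is injective. Indeed, if $N_\epsilon$ is trivial, then so are $R_\epsilon=eN_\epsilon e$ and $L_\epsilon=eN_\epsilon$. As $Y$ is Cohen--Macaulay and $Y\setminus U$ has codimension two,
\[
Y_\epsilon=\Proj\textstyle\bigoplus_{n\ge0}H^0\big(U,(\det L_\epsilon|_U)^{\otimes n}\big),
\]
so $Y_\epsilon$ is trivial. Finally, consider the exact sequence $0\to H^1(T_Y)\to\HH^2(N)\to H^0(\cH^2(N))\to0$. It shows that $\HH^2(N)_{\mathrm{tors}}$ has dimension $h^1(T_Y)+\sum_y\dim T_y$, which is $\dim T^1_Y$ by \eqref{eq:T1}. So $T^1_Y\cong\HH^2(N)_{\mathrm{tors}}$.
\end{proof}

\subsection{The remaining classes}

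The next result is used only for Theorem~B.

\begin{prop}\label{prop:coker}
$\coker\kappa$ is dual to $H^1(Y,\Omega_Y^3)\cong\coker(R\to\prod_yT_y)$.
\end{prop}

\begin{proof}
The map $\Omega^3_Y\to\omega_Y\cong\cO_Y$ has a kernel of finite length, and its image is the ideal of $\Sing Y$. Together with $H^1(\cO_Y)=0$ this gives the stated isomorphism. By Proposition~\ref{prop:exact} it remains to compute $\im\delta$. The exact functor $M\mapsto eMe$ gives natural maps $\res\colon\HH^i(N,M)\to\HH^i(R,eMe)$.

\emph{Step 1 (the kernel of $\res$ on $\HH^3(N)$ and $\HH^5(N)$).} Let $\mathsf C(N)=N\Lot_{N^e}N$, and define $\mathsf C(R)$ likewise. The natural map $\mathsf C(R)\to\mathsf C(N)$ is an isomorphism over $U$; write $\HH_j(U)$ for the common hypercohomology on $U$ in degree $-j$. The trace form gives $N\cong\RHom_R(N,R)$. So by adjunction the Hochschild cochain complexes of $N$ and $R$ are the derived $R$-duals of $\mathsf C(N)$ and $\mathsf C(R)$, and $\res$ is dual to the natural map. By local duality, the kernel of $\res$ on $\HH^{3+j}(N)$ is Matlis dual to the cokernel of
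\[
H^{-j}_{\fm}(\mathsf C(R))\to H^{-j}_{\fm}(\mathsf C(N)).
\]

Take $j=0$ or $2$. Then $\HH_j(R)=\Omega_R^j$ is torsion-free, so it embeds in $\HH_j(U)$, and hence $\HH_{j+1}(U)$ maps onto $H^{-j}_{\fm}(\mathsf C(R))$. By the local cohomology sequence for $\mathsf C(N)$, the cokernel above is therefore $\ker(\HH_j(N)\to\HH_j(U))$.

We compute this kernel from \eqref{eq:homology}. The term $H^0(Y,\Omega^j_Y)$ restricts injectively to $U$. So does $H^1(Y,\Omega^1_Y)$, since $\Omega^1_Y$ is reflexive. On the other hand $H^1(Y,\Omega^3_Y)$ restricts to zero, since $H^1(U,\Omega^3_U)\cong H^2_{\fm}(R)=0$ and $\Omega^4_U=0$. Thus $\res$ is injective on $\HH^3(N)$, and its kernel on $\HH^5(N)$ is dual to $H^1(Y,\Omega_Y^3)$.

\emph{Step 2 (the image of $\delta$).} The functor $e(-)e$ turns $I\to N$ into the identity of $R$. It turns \eqref{eq:triangle} into a triangle $R[1]\to R\Lot_QR\to R\to R[2]$. The argument for \eqref{eq:tors} applies to this triangle, and shows that $\HH^3(R)_{\mathrm{tors}}\to\HH^5(R)$ is injective.

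Now let $\zeta\in\HH^3(N,I)$ be torsion. It comes from $\HH^2(N,A)$ exactly when it vanishes in $\HH^3(N)$. By Step~1 this is equivalent to $\res\zeta=0$ in $\HH^3(R)$. That in turn holds exactly when $\res$ kills the image of $\zeta$ in $\HH^5(N)$. By \eqref{eq:tors}, $\im\delta$ is therefore the kernel of $\res$ on $\HH^5(N)$.
\end{proof}

\subsection{The factorisation at a singular point}

Let $Y_B$ be the versal deformation, and let $y$ be a singular point of $Y$, with $\hat\cO_{Y_B,y}=B[[x]]/(g)$. The completed stalk $\cE_y$ of $\cE_B$ is a complex of right modules over $A_B[[x]]/(g)$. It has two finiteness properties.

First, $\cE_y$ has finite projective dimension over $A_B[[x]]$. Indeed, for a simple $A$-module $S$ the complex $\cE_B\Lot_{A_B}S=\cV_B\Lot_{N_B}S$ is bounded, as $\cV_B$ is a tilting bundle, and its stalk stays bounded after applying $-\Lot_{k[[x]]}k$. It follows that a high syzygy of $\cE_y$ over $A_B[[x]]/(g)$ has projective dimension at most one over $A_B[[x]]$. It is therefore the cokernel of a matrix factorisation $\Phi_y$ of $g$ over $A_B$. Both projective modules in this factorisation can be taken free, since they have the same rank at each simple module.

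Second, $\cE_y$ is perfect over $\hat\cO_{Y_B,y}$. Indeed $K_B=N_Be\Lot_QeN_B$ is perfect as a left $N_B$-module, so $I_B$ and $A_B$ are perfect by \eqref{eq:triangle}. A high syzygy of $\cE_y$ is thus free over $\hat\cO_{Y_B,y}$. So $\Phi_y$ is contractible once the action of $A_B$ is forgotten.

Let $\bar E$ be the endomorphism complex of $\Phi_y$, defined as in \S\ref{ss:MF} but without $\lambda$. A free resolution of $\cE_y$ is eventually the periodic complex of $\Phi_y$, so \eqref{eq:three} gives
\begin{equation}\label{eq:tate}
H^*(\bar E)\cong\cH^*(A_B)^\wedge_y[\chi^{-1}],\qquad\text{and}\qquad H^p(\bar E)\cong\cH^p(A_B)^\wedge_y\quad(p\gg0).
\end{equation}
The same holds on the closed fibre, for the reduction $\Phi_{y,0}$ of $\Phi_y$.

\begin{lem}\label{lem:scalar}
Let $\xi$ be a Hochschild $2$-cocycle of $A$. If $\xi(\Phi_{y,0},\Phi_{y,0})$ is cohomologous to a scalar for every singular point $y$, then $[\xi]\in\im\kappa$.
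\end{lem}

\begin{proof}
We work on the closed fibre. The image of $[\xi]$ in $\cH^2(A)_y^\wedge=\Ext^2(\cE_y,\cE_y)$ is the natural action of $[\xi]$ on the complex of right $A$-modules $\cE_y$. On a free resolution with differential $\partial$ it is represented, up to sign, by $\xi(\partial,\partial)$. Under \eqref{eq:tate} it therefore becomes the class of $\pm\xi(\Phi_{y,0},\Phi_{y,0})$.

A scalar of degree two is a multiple of $\chi$, so it comes from $\cH^2(N)^\wedge_y$. The map $\cH^*(A)^\wedge_y\to\cH^{*+3}(N)^\wedge_y$ underlying $\delta$ commutes with $\chi$ and kills all classes coming from $\cH^*(N)^\wedge_y$. Hence a power of $\chi$ kills the stalk $\delta(\xi)_y\in\cH^5(N)_y$, and so this stalk is zero (\S\ref{ss:local}). By \eqref{eq:HH5} we get $\delta(\xi)=0$, and Proposition~\ref{prop:exact} applies.
\end{proof}

\begin{prop}\label{prop:admissible}
There is a matrix factorisation $\widetilde\Phi_y$ over $A_B$ of some $F\in B[[x,\lambda]]$ which restricts to $\Phi_y$ at $\lambda=0$, and whose reduction modulo $\fm_B$ is admissible.
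\end{prop}

\begin{proof}
\emph{Step 1 (the cohomology of $\bar E$).} By \eqref{eq:T1}, the derivatives of $g$ in the directions of $B$ span $T_y$. Hence $g,\partial_1g,\dots,\partial_4g$ have linearly independent differentials at the origin. They form a regular sequence in $B[[x]]$, and the quotient $\Sigma$ is a domain. By \eqref{eq:model}, for large $p$ the module $\cH^p(N_B)^\wedge_y$ is $\Sigma$ if $p$ is even, and zero if $p$ is odd.

By \eqref{eq:triangle} and \eqref{eq:K}, $\cH^p(I_B)\cong\cH^{p+2}(N_B)$ for $p>3$. For large even $p$, the sequence $I_B\to N_B\to A_B$ and \eqref{eq:tate} thus give an exact sequence of $B[[x]]$-modules
\[
0\to H^{p-1}(\bar E)\to\Sigma\xrightarrow{\ u\ }\Sigma\to H^p(\bar E)\to0,
\]
for some $u\in B[[x]]$. If the middle map is zero, we take $u=0$. By periodicity $H^0(\bar E)\cong\Sigma/(u)$. An algebra that is cyclic as a module over a local ring is generated by its unit, so every even cohomology class is represented by a scalar.

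If $u\neq0$, the odd cohomology vanishes, and we choose $\phi\in\bar E^1$ with $d\phi=\chi u$. If $u=0$, then $H^1(\bar E)\cong\Sigma$, and we let $\phi$ be a cocycle generating it. In both cases
\[
(\Phi_y+\lambda\phi)^2\equiv\chi(g+\lambda u)\pmod{\lambda^2}.
\]

\emph{Step 2 (extending in $\lambda$).} Suppose that $\Phi\equiv\Phi_y+\lambda\phi$ modulo $\lambda^2$, and that $\Phi^2\equiv\chi F+\lambda^j\gamma$ modulo $\lambda^{j+1}$, with $j\ge2$ and $\gamma\in\bar E^2$. Since $\Phi$ commutes with $\Phi^2-\chi F$, the element $\gamma$ is a cocycle. By Step~1, $\gamma+d\psi=\chi h$ for some $\psi\in\bar E^1$ and $h\in B[[x]]$. Replace $\Phi$ by $\Phi+\lambda^j\psi$ and $F$ by $F+\lambda^jh$. In the limit we obtain a matrix factorisation $\widetilde\Phi_y$ of some $F\equiv g+\lambda u$ modulo $\lambda^2$.

\emph{Step 3 (admissibility).} Condition (a) holds because $y$ is an isolated singular point. A matrix factorisation over a power series ring is contractible exactly when its reduction to the residue field is acyclic, so (b) is inherited from $\Phi_y$.

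For (c), consider $\rho$ over $B$ and reduce it modulo $\lambda$. Its source becomes the Koszul complex of $\partial_1g,\dots,\partial_4g,u,g$. This has homology $\Sigma/(u)$ in Koszul degree zero, generated by $1$. Its only other homology is a copy of $\Sigma$ generated by $\partial_\lambda$, in the case $u=0$. Since $\rho(1)=1$ and $\rho(\partial_\lambda)\equiv\pm\phi$, Step~1 shows that $\rho$ is a quasi-isomorphism modulo $\lambda$.

The cone modulo $\lambda$ is then an acyclic complex of finite free modules over the regular local ring $B[[x]]$, so it is contractible. Hence the cone of $\rho$ becomes acyclic over the residue field of $B[[x,\lambda]]$, which makes it contractible. It remains so modulo $\fm_B$.
\end{proof}

\section{Deformations of the contraction algebra (Theorems A and B)}\label{sec:proofs}

Throughout this section $Y_B$ is the versal deformation. The statement about centres needs one more lemma.

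\begin{lem}[{extending \cite[Thm~B(3)]{KP} and \cite{Bi}}]\label{lem:HH0}
$\HH_0(A_B)$ is a free $B$-module.
\end{lem}

\begin{proof}
It is the quotient of $\HH_0(N_B)$ by the image of $eN_Be=R_B$. This image splits \eqref{eq:homology} for $j=0$, so $\HH_0(A_B)\cong H^1(\Omega^1_{Y_B/B})$. The sheaf $\Omega^1_{Y_B/B}$ is flat over $B$ and has no $H^2$. Hence $\Tor_1^B(\HH_0(A_B),k)$ is the cokernel of $H^0(\Omega^1_{Y_B/B})\to H^0(\Omega^1_Y)$. By reflexivity $H^0(\Omega^1_Y)=H^0(U,\Omega^1_U)=\Omega^1_R$, and these forms lift to $R_B$. So the $\Tor$ group vanishes.
\end{proof}

A basis of $A_B$ containing $1$, together with the action of $G$, defines a morphism
\[
\Spec(B\hot\hat\cO_{G,1})\to\Spec\hat\cO_{\Ass_d,[A]} .
\]
The image $V$ of its differential consists of the normalised cocycles whose class lies in $\im\kappa$. Choose a regular closed subscheme $\fZ$ of the source whose tangent space maps isomorphically onto $V$. The morphism restricts to a closed immersion on $\fZ$, and we identify $\fZ$ with its image. Thus $\fZ$ is regular, in particular integral, and has tangent space $V$. Every arc in $\fZ$ defines a deformation of $A$ isomorphic to a pullback of $A_B$.

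\begin{prop}\label{prop:arcs}
Let $\Lambda$ be an arc in $\Ass_d$ centred at $[A]$ such that $\Lambda[1/s]$ is semisimple. Then $\Lambda$ lies in $\fZ$.
\end{prop}

\begin{proof}
We show by induction on $l\ge1$ that $\Lambda$ lies in $\fZ$ modulo $s^l$. This is clear for $l=1$, so assume it for $l$. As $\fZ$ is regular, there is an arc $\Lambda'$ in $\fZ$ that agrees with $\Lambda$ modulo $s^l$. The two multiplications differ by $s^l\xi$ modulo $s^{l+1}$, for a normalised cocycle $\xi$.

Let $y$ be a singular point of $Y$. Pull the factorisation $\widetilde\Phi_y$ of Proposition~\ref{prop:admissible} back to $\Lambda'$, apply Theorem~\ref{thm:lift}, and set $\lambda=0$. We find that $\xi(\Phi_{y,0},\Phi_{y,0})$ is cohomologous to a scalar. By Lemma~\ref{lem:scalar}, $\xi\in V$. So $\Lambda\equiv\Lambda'+s^l\xi$ lies in $\fZ$ modulo $s^{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
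Part (2) follows from Proposition~\ref{prop:arcs}, because $A_B$ commutes with base change.

For (1), suppose that $A$ deforms to a semisimple algebra $S$. By \S\ref{ss:Ass} and Proposition~\ref{prop:arcs}, the open set $G\cdot[S]$ meets $\fZ$. By Proposition~\ref{prop:exist}, the same is true of $G\cdot[\SGV]$. Since $\fZ$ is irreducible, the two orbits meet, so $S\cong\SGV$.

For (3), let $\fZ'$ be the spectrum of the completed local ring of $\overline{G\cdot[\SGV]}$ at $[A]$. It is reduced, the preimage of the orbit is dense in it, and it contains $\fZ$. Suppose that some function vanished on $\fZ$ but not on $\fZ'$. By curve selection it would be nonzero along an arc whose generic point lies in the orbit, contradicting Proposition~\ref{prop:arcs}. So $\fZ'=\fZ$, and the orbit closure is smooth at $[A]$.

By Lemma~\ref{lem:HH0}, the dimension of $\HH_0$ is constant on $\fZ$. As $A$ is symmetric, this gives
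\[
\dim Z(A)=\dim\HH_0(A)=\dim\HH_0(\SGV)=\textstyle\sum_\beta n_\beta .
\]
The dimension of the centre is upper semicontinuous, and on the orbit closure it thus attains its generic value at $[A]$. So it has that value near $[A]$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The preceding proof shows that $\dim(G\cdot[\SGV])=\dim\fZ=\dim V$. Since $T_{[A]}\Ass_d/V=\coker\kappa$, the formula follows from Proposition~\ref{prop:coker}. The orbit closure is an irreducible component of $\Ass_d$ through $[A]$. So $[A]$ is a smooth point exactly when the difference of dimensions is zero, that is, when $R\to\prod_yT_y$ is onto.
\end{proof}

\section{Flops of type A}\label{sec:example}

Let $f_1,f_2\in k[[x,y]]$ be non-units whose product is reduced. Let $Y$ be the blow-up of the ideal $(u,f_1)$ in $R=k[[u,v,x,y]]/(uv-f_1f_2)$. By Kn\"orrer periodicity,
\[
\Acon\cong k[[x,y]]/(f_1,f_2).
\]
Perturbing $f_1$ and $f_2$ deforms this algebra to $k^d$, so $\SGV=k^d$. The two charts of $Y$ have equations of the form $u'v'=f_i$, so the cokernel in Theorem~B is
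\[
k[[x,y]]/(f_1,\ f_2,\ \partial_xf_1,\ \partial_yf_1,\ \partial_xf_2,\ \partial_yf_2)\cong\Omega^2_{\Acon}.
\]
Its dual is isomorphic to the space of antisymmetric biderivations of $\Acon$, which are its noncommutative first-order deformations. So $\Acon$ is unobstructed exactly when at least one of the two plane curves is smooth, however singular the other may be.

For $f_1=xy$ and $f_2=x^2-y^2$, the $3$-fold $Y$ has two nodes, and $\Acon\cong k[a,b]/(a^2,b^2)$ with $a,b=x\pm\sqrt{-1}\,y$. This algebra is the member $q=1$ of the flat family
\[
k\langle a,b\rangle/(a^2,\ b^2,\ ab-qba),
\]
whose other members are noncommutative and so do not lie in the closure of the orbit of $k^4$. Hence at least two components of $\Ass_4$ pass through $[\Acon]$, and the dimension of the centre is not constant on any neighbourhood of $[\Acon]$ in $\Ass_4$. The smoothness, the single component and the constant centre of \cite[Thm~C]{KP} thus all fail for this singular flop, while the uniqueness of the semisimple deformation survives.

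\begin{thebibliography}{DW2}

\bibitem[Bi]{Bi} S.~Bi, \emph{Semisimple deformations of contraction algebras for smooth threefold flops}, arXiv:2611.12490.

\bibitem[BB]{BB} A.~Bodzenta and A.~Bondal, \emph{Flops and spherical functors}, arXiv:1511.00665.

\bibitem[Boo]{Boo} M.~Booth, \emph{The derived contraction algebra}, arXiv:1911.09626.

\bibitem[BKL]{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{10} (2001), 549--568.

\bibitem[DW]{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. \textbf{165} (2016), 1397--1474.

\bibitem[DW2]{DW2} W.~Donovan and M.~Wemyss, \emph{Twists and braids for general 3-fold flops}, arXiv:1504.05320.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

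\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Deformations of some local Calabi--Yau manifolds}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2024), Article~18.

\bibitem[FK]{FK} C.~Fr{\o}nsdal and M.~Kontsevich, \emph{Quantization on curves}, Lett. Math. Phys. \textbf{79} (2007), 109--129.

\bibitem[HL]{HL} V.~Hinich and D.~Lemberg, \emph{Noncommutative unfolding of hypersurface singularity}, arXiv:1207.6333.

\bibitem[HT]{HT} Z.~Hua and Y.~Toda, \emph{Contraction algebra and invariants of singularities}, Int. Math. Res. Not. (2018), 3173--3198.

\bibitem[JS]{JS} J.~Jelisiejew and A.~Smoktunowicz, \emph{On a conjecture by Michael Wemyss regarding the calculation of GV invariants}, arXiv:2602.05919.

\bibitem[KP]{KP} J.~Karmazyn and S.~Pan, \emph{Centres and semisimple deformations of contraction algebras}, arXiv:2611.09220.

\bibitem[KM]{KM} S.~Katz and D.~R.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

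\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem[NW]{NW} N.~Nabijou and M.~Wemyss, \emph{GV and GW invariants via the enhanced movable cone}, arXiv:2109.13289.

\bibitem[Rei]{Rei} M.~Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\end{thebibliography}

\end{document}
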